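\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frm}{\mathfrak{m}}

\title{Congruences for derivatives of twisted Hasse-Weil $L$-functions by Gaussian elimination}
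\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an abelian variety over a number field and a cyclic extension of odd degree $p^n$, Bley and Macias Castillo showed, under suitable hypotheses, that the $p$-part of the equivariant Tamagawa number conjecture amounts to explicit congruences between leading terms of twisted Hasse-Weil $L$-functions. We give a shorter and more elementary proof. The differential of the Selmer complex is diagonalised by row and column operations, and the Galois structure of the Mordell-Weil groups, the extension class and the equivariant regulator are all read off from the diagonal form.
\end{abstract}

\section{Introduction}

Fix an abelian variety $A$ over a number field $k$, with dual $A^t$, and a finite Galois extension $F/k$ with group $G$. The equivariant Tamagawa number conjecture of Burns and Flach \cite{BF} for $(h^1(A_F)(1),\ZZ[G])$ refines the conjecture of Birch and Swinnerton-Dyer. At a prime $p$ dividing $|G|$ it links the leading terms of the different twisted $L$-functions of $A$ by congruences, in the spirit of Mazur and Tate \cite{MT}.

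Under local hypotheses, Burns, Macias Castillo and Wuthrich \cite{BMW} expressed the $p$-part of the conjecture through an equivariant regulator, attached to a two-term complex of projective $\Zp[G]$-modules. For $G$ cyclic of odd order $p^n$, Bley and Macias Castillo evaluated this regulator and so made the congruences explicit \cite[Th.~2.9]{BM}. The purpose of this note is to simplify the proof of their theorem.

The argument of \cite{BM} has three stages. First, following Burns \cite{Bu}, the Mordell-Weil groups are shown to be permutation modules. This uses descent for Selmer groups, Tate cohomology, Yakovlev's theory of $\Zp[G]$-lattices \cite{Y} and Roiter's lemma. Next, the extension class of the complex is shown to have a bijective representative $\Phi$. This uses the vanishing of certain $\Ext^2$-groups, an injectivity argument from \cite{Bl} and a criterion for cohomological triviality. Finally, the regulator is computed from a matrix over $\Cp[G]$ assembled from explicit splittings. The sequel \cite{BM3}, which relates $\Phi$ to the Mazur-Tate pairing, quotes all three stages.

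Instead of determining the cohomology and then rebuilding the complex from it, we work directly with the differential, which is a square matrix over $\Zp[G]$. Let $\sigma$ generate $G$.
\begin{itemize}
\item The hypotheses force one entry of this matrix to divide all the others. Gaussian elimination therefore works, and produces a diagonal matrix with entries $1$ and $\sigma^{p^t}-1$ (Lemma \ref{smith}).
\item The conclusions of the first two stages then follow from Nakayama's lemma. No classification of lattices and no computation of $\Ext$-groups is needed.
\item On the eigenspace of a character, the regulator is the product of the non-zero diagonal entries and two determinants, which are visibly those in the theorem.
\end{itemize}
We start, as \cite{BM} does, from the result of \cite{BMW} recalled in Theorem \ref{bmw}. That result does not need $G$ to be cyclic, and it leaves the regulator unevaluated. Beyond it we use only textbook facts, and no result of \cite{BM}.

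The formulation of the theorem and the sequence (\ref{syz}) are due to Bley and Macias Castillo, and \S\ref{pfthm} is a shorter evaluation of the determinant in \cite[Prop.~4.4]{BM}. What Lemma \ref{smith} implies about modules is also known: a $\Zp[G]$-lattice with torsion-free coinvariants under every subgroup is a permutation lattice. Besides \cite{Y}, there are proofs by Torrecillas and Weigel \cite{TW} using Mackey functors, by Beneish and Kang \cite{BK} using the flasque resolutions of Endo and Miyata \cite{EM}, and by Estanislau \cite{E} using Weiss's theorem. Reduction to cyclotomic rings is a classical device, used for instance in \cite{EM,BK}. We have not seen the elimination argument elsewhere.

Section \ref{statements} states the results and Section \ref{reform} recalls what we need from \cite{BMW}. The proofs occupy Section \ref{proofs}, and Section \ref{example} spells out one special case.

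\subsection{Notations and setting}

From now on $p$ is odd and $G=\langle\sigma\rangle$ has order $p^n$. The ring $\Lambda:=\Zp[G]$ is local, with maximal ideal $\frm=(p,\sigma-1)$. For $0\le t\le n$ put
\[
H_t:=\langle\sigma^{p^t}\rangle,\qquad \omega_t:=\sigma^{p^t}-1,\qquad T_t:=\sum_{g\in H_t}g .
\]
Thus $\Lambda/\omega_t\Lambda=\Zp[G/H_t]$, and each of $\omega_t$, $T_t$ generates the annihilator of the other. Note that $\omega_n=0$. We also put $\omega_{-1}:=1$.

For an abelian group $W$ we write $W_p:=\Zp\otimes_\ZZ W$. For a $\Lambda$-module $W$ we write $W_\Cp:=\Cp\otimes_\Zp W$ and $W^*:=\Hom_\Zp(W,\Zp)$, where $(gf)(w)=f(g^{-1}w)$. `Torsion-free' means torsion-free over $\Zp$. We abbreviate
\[
U:=A^t(F)_p,\qquad V:=A(F)_p^* .
\]

We fix an arbitrary isomorphism $j\colon\CC\to\Cp$ and use it to identify the two fields. A character $\psi\in\widehat G$ has idempotent $e_\psi:=p^{-n}\sum_{g}\psi(g)g^{-1}$, and we put $W_\psi:=e_\psi W_\Cp$. Finally, $\kappa_v$ is the residue field at a finite place $v$, and $S_r$ is the set of finite places of $k$ that ramify in $F$.

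\section{Statement of the main results}\label{statements}

The following hypotheses are in force for the rest of the paper.
\begin{itemize}
\item[(a)] Neither $A(k)$ nor $A^t(k)$ has a point of order $p$.
\item[(b)] All Tamagawa numbers of $A$ over $k$ are prime to $p$.
\item[(c)] The reduction of $A$ is good at the places above $p$.
\item[(d)] The prime $p$ does not ramify in $F/\QQ$.
\item[(e)] The reduction of $A$ is good at the places in $S_r$.
\item[(f)] The order of $A(\kappa_v)$ is prime to $p$ for $v\in S_r$.
\item[(g)] The group $\Sha(A_F)$ is finite.
\item[(h)] The $p$-primary part $\Sha_p(A_L)$ vanishes for all $k\subseteq L\subseteq F$.
\end{itemize}
These are the hypotheses of \cite[Th.~2.9]{BM}, where the case $L=F$ of (h) is listed separately.

Given integers $m_0,\dots,m_n\ge0$, let $I$ be the set of pairs $(t,i)$ with $0\le t\le n$ and $1\le i\le m_t$, ordered lexicographically. For $a=(t,i)$ we write $t(a),H_a,\omega_a,T_a$ for $t,H_t,\omega_t,T_t$. Using formal generators $x_a$ and $w_a$, set
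\[
M:=\bigoplus_{a\in I}\Zp[G/H_a]\,x_a,\qquad X:=\bigoplus_{a\in I}\Lambda\, w_a .
\]

\begin{defn}
A \emph{choice of points} consists of such integers $m_t$ and of families $\calP=(P_a)_{a\in I}$ in $A(F)$ and $\calP^t=(P^t_a)_{a\in I}$ in $A^t(F)$ such that $x_a\mapsto P_a$ and $x_a\mapsto P_a^t$ define $\Lambda$-isomorphisms $M\cong A(F)_p$ and $M\cong U$.
\end{defn}

For a choice of points, the elements $\tau P_a$ with $a\in I$ and $\tau\in G/H_a$ form a $\Zp$-basis of $A(F)_p$. If $P_a^*$ is the coordinate function of $P_a$, then the $\tau P_a^*$ form the dual basis of $V$. Hence the sequence
\begin{equation}\label{syz}
\begin{gathered}
0\longrightarrow M\xrightarrow{\ \iota\ }X\xrightarrow{\ \Theta\ }X\xrightarrow{\ \pi\ }V\longrightarrow0,\\
\iota(x_a)=T_aw_a,\qquad\Theta(w_a)=\omega_aw_a,\qquad\pi(w_a)=P_a^*,
\end{gathered}
\end{equation}
is exact.

Let $C:=R\Gamma_f(k,T_{p,F}(A))$ be the Bloch-Kato Selmer complex of \cite[\S4.2]{BMW}. By \cite[Lem.~4.1]{BMW} it is perfect and acyclic outside degrees $1$ and $2$. One has $H^1(C)=U$, while $H^2(C)$ is the Pontryagin dual of the $p$-primary Selmer group of $A_F$, which equals $V$ by (h). So $C$ defines a Yoneda class
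\[
\delta_{A,F,p}\in\Ext^2_\Lambda(V,U).
\]
A homomorphism $\Phi\colon M\to U$ \emph{represents} $\delta_{A,F,p}$ if the push-out of (\ref{syz}) along $\Phi$ has this class. This property is unaffected by adding to $\Phi$ a homomorphism that factors through $\iota$. A \emph{matrix of $\Phi$} is a matrix $(\Phi_{ab})$ over $\Lambda$ with $\Phi(x_b)=\sum_a\Phi_{ab}P^t_a$.

The first result provides the data that enter the main theorem.

\begin{prop}\label{exist}\
\begin{itemize}
\item[(i)] A choice of points exists.
\item[(ii)] For every choice of points, $\delta_{A,F,p}$ has a bijective representative $\Phi$. One can arrange that the last $m_n$ rows and columns of a matrix of $\Phi$ are those of the identity matrix.
\end{itemize}
\end{prop}

Let $\langle\ ,\ \rangle_F$ be the N\'eron-Tate pairing on $A(F)\times A^t(F)$, relative to $F$. For a choice of points and $a,b\in I$ put
\[
R_{ab}:=\frac1{|H_a|}\sum_{\tau\in G/H_a}\langle\tau P_a,P^t_b\rangle_F\ \tau\,\frac{T_a}{|H_a|}\ \in\CC[G].
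\]

\begin{defn}
For $\psi\in\widehat G$ let $I_\psi:=\{a\in I: H_a\subseteq\ker\psi\}$, and set
\begin{gather*}
\lambda_\psi(\calP,\calP^t):=\det\bigl(\psi(R_{ab})\bigr)_{a,b\in I_\psi},\qquad
\varepsilon_\psi(\Phi):=\det\bigl(\psi(\Phi_{ab})\bigr)_{a,b\in I_\psi},\\
\delta_\psi:=\prod_{a\in I\setminus I_\psi}\psi(\omega_a).
\end{gather*}
Empty determinants and products equal $1$. These are the lower and upper $\psi$-minors of \cite{BM}.
\end{defn}

On the analytic side, the twisted $L$-functions are as usual assumed to continue analytically to $s=1$. Let $d:=\dim A$, let $r_2$ be the number of complex places of $k$, and put
\[
\calL^*_\psi:=\frac{L^*_{S_r}(A,\psi^{-1},1)\,\tau^*(\QQ,\ind_k^\QQ\psi)^d}{\Omega(A/k)\,(\sqrt{-1})^{\,r_2d}},
\qquad \calL^*:=\sum_{\psi\in\widehat G}\calL_\psi^*e_\psi .
\]
Here $L^*_{S_r}$ is the leading term of the Hasse-Weil $L$-function without its Euler factors at $S_r$. The modified Galois-Gauss sum $\tau^*$ and the period $\Omega(A/k)$ are those of \cite[\S4.4]{BMW} and \cite[\S2]{BM}; their definitions play no role below.

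We write C$_{p,j}(A,\ZZ[G])$ for the image in $K_0(\Lambda,\Cp[G])$, under the map induced by $j$, of the equality conjectured in \cite[Conj.~4(iv)]{BF} for $(h^1(A_F)(1),\ZZ[G])$. The statement C$_p(A,\ZZ[G])$ is that this holds for all $j$.

\begin{thm}[Bley and Macias Castillo]\label{main}
Take any choice of points $\calP,\calP^t$ and any bijective representative $\Phi$ of $\delta_{A,F,p}$. Then {\rm C}$_{p,j}(A,\ZZ[G])$ is equivalent to
\begin{equation}\label{crit}
\sum_{\psi\in\widehat G}\frac{\calL^*_\psi}{\lambda_\psi(\calP,\calP^t)\,\varepsilon_\psi(\Phi)\,\delta_\psi}\,e_\psi\ \in\ \Zp[G]^\times .
\end{equation}
\end{thm}

\begin{remarks}
(i) This contains \cite[Th.~2.9]{BM}. There the rationality part of the conjecture is assumed. It places the equivariant Tamagawa number in $K_0(\ZZ[G],\QQ[G])$, where all $j$ induce the same map, so that (\ref{crit}) for one $j$ is equivalent to C$_p(A,\ZZ[G])$. Condition (P1) of \cite{BM} is the bijectivity of $\Phi$. Condition (P2), that $\Phi(x_a)=P_a^t$ when $t(a)=n$, can be met by Proposition \ref{exist}(ii), but we do not need it.

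(ii) Since $\Lambda$ is local, an element $\sum_\psi z_\psi e_\psi$ lies in $\Lambda^\times$ exactly when $z_{\mathbf 1}\in\ZZ_p^\times$ and $\sum_\psi\psi(g)z_\psi\in p^n\Zp$ for all $g\in G$. So (\ref{crit}) is an explicit system of congruences.
\end{remarks}

\section{A reformulation of conjecture C$_p(A,\ZZ[G])$}\label{reform}

\subsection{Regulators of two-term complexes}\label{regdef}

The height pairing gives a $\Cp[G]$-isomorphism
\[
h\colon U_\Cp\to V_\Cp,\qquad Q\mapsto\langle\,\cdot\,,Q\rangle_F .
\]
Consider an exact sequence of $\Lambda$-modules
\begin{equation}\label{E}
E\colon\quad0\longrightarrow U\xrightarrow{\ i\ }Y\xrightarrow{\ \partial\ }Y\xrightarrow{\ q\ }V\longrightarrow0
\end{equation}
with $Y$ free of finite rank. Extend scalars to $\Cp$ and choose $\Cp[G]$-complements
\[
Y_\Cp=\ker\partial\oplus Z=Z'\oplus\im\partial .
\]
There is a unique automorphism of $Y_\Cp$ that equals $\partial$ on $Z$ and equals $(q|_{Z'})^{-1}\circ h\circ i^{-1}$ on $\ker\partial$. We write $\Reg(E)\in\Cp[G]^\times$ for its determinant. Other complements change the automorphism only by unipotent factors, and so give the same determinant.

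\subsection{The result of Burns, Macias Castillo and Wuthrich}

\begin{thm}[{\cite[\S4.1, Lem.~4.1 and Th.~5.1]{BMW}}]\label{bmw}
There is a sequence $E$ as in (\ref{E}) with class $\delta_{A,F,p}$. For any such sequence, {\rm C}$_{p,j}(A,\ZZ[G])$ holds if and only if $\calL^*/\Reg(E)\in\Lambda^\times$.
\end{thm}

To compare with the wording of \cite{BMW}, note that $E$ has class $\delta_{A,F,p}$ precisely when the complex $Y\xrightarrow{\partial}Y$, in degrees $1$ and $2$, is isomorphic to $C$ in the derived category compatibly with $i$ and $q$. The Euler characteristic $\chi_j(A,F/k)$ of \cite[\S\S4.1--4.2]{BMW} is defined by means of any such complex (projective $\Lambda$-modules being free). It is by definition the class of $\Reg(E)$ in $K_0(\Lambda,\Cp[G])\cong\Cp[G]^\times/\Lambda^\times$.

\section{The proofs}\label{proofs}

\subsection{Diagonalising the differential}

The first lemma is a standard consequence of the hypotheses, and we include the argument for completeness.

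\begin{lem}\label{tf}
The modules $A(F)_p$ and $V/\omega_tV$, for $0\le t\le n$, are torsion-free.
\end{lem}

\begin{proof}
A $p$-group acting on a non-zero finite $\mathbb F_p$-vector space fixes a non-zero vector. So a commutative algebraic group with finite $p$-torsion and no rational point of order $p$ acquires no such point in a Galois $p$-extension. We use this three times. First, with (a), it shows that $A(F)_p$ is torsion-free.

Put $H:=H_t$ and $L:=F^H$. Let $w$ be a place of $F$, above the places $u$ of $L$ and $v$ of $k$. We claim that the $p$-primary group $H^1(F_w/L_u,A(F_w))$ vanishes.
\begin{itemize}
\item If $v$ is archimedean, then $F_w=L_u$ because $p$ is odd.
\item If $v\in S_r$, then $v\nmid p$ and the reduction is good, by (d) and (e). By (f), $A(\kappa_w)$ has order prime to $p$. The kernel of reduction is pro-$\ell$ with $\ell\ne p$, so multiplication by $p$ is bijective on $A(F_w)$.
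\item Otherwise $F_w/k_v$ is unramified, and our group inflates injectively into the unramified cohomology of $A$ over $L_u$. The latter is $H^1(\kappa_u,\mathcal C)$, where $\mathcal C$ is the component group of the N\'eron model at $v$ \cite[Prop.~I.3.8]{Mi}. Its order is $|\mathcal C(\kappa_u)|$, which is prime to $p$ by (b).
\end{itemize}
Inflation therefore embeds $H^1(H,A(F))$ in $\Sha_p(A_L)=0$. As $H$ is cyclic, this says that $\omega_tA(F)$ is the kernel of $T_t$ on $A(F)$. Hence $A(F)_p/\omega_tA(F)_p$ embeds in $A(F)_p$ and is torsion-free. On $V$, the element $\omega_t$ acts as the transpose of $-\sigma^{-p^t}\omega_t$. A matrix over $\Zp$ and its transpose have the same elementary divisors, so $V/\omega_tV$ is torsion-free too.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{smith}
Let $B$ be an $N\times N$ matrix over $\Lambda$, with cokernel $W$. Suppose that $W/\omega_tW$ is torsion-free for $0\le t\le n$. Then invertible row and column operations transform $B$ into a diagonal matrix with diagonal entries in $\{\omega_{-1},\omega_0,\dots,\omega_n\}$.
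\end{lem}

\begin{proof}
We use induction on $N$, and may assume $B\neq0$. Let $t\in\{-1,\dots,n-1\}$ be maximal such that $\omega_t$ divides every entry of $B$, and write $B=\omega_tB'$. We claim that some entry of $B'$ is a unit.

Let $\varphi$ be the $p^{t+1}$-th cyclotomic polynomial, so that $\omega_{t+1}=\omega_t\varphi(\sigma)$. The ring $\mathcal O:=\Lambda/\varphi(\sigma)\Lambda=\Zp[x]/(\varphi)$ is a discrete valuation ring, and $B'$ is non-zero over $\mathcal O$ by the maximality of $t$. Since $\Zp[x]$ is a domain, multiplication by $\omega_t$ embeds $\mathcal O$ in $\Lambda/\omega_{t+1}\Lambda=\Zp[x]/(x^{p^{t+1}}-1)$. It carries $B'\mathcal O^N$ onto $B(\Lambda/\omega_{t+1}\Lambda)^N$, and so induces an injection
\[
\mathcal O^N/B'\mathcal O^N\hookrightarrow W/\omega_{t+1}W .
\]
The left-hand side is thus torsion-free, so the non-zero elementary divisors of $B'$ over $\mathcal O$ are units. Hence some entry of $B'$ is a unit in $\mathcal O$, and therefore in the local ring $\Lambda$.

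Scale this entry to $1$ and use it to clear its row and column in $B'$. The same operations bring $B$ to the block diagonal form $(\omega_t)\oplus B_1$. The cokernel of $B_1$ is a direct summand of $W$, so the induction hypothesis applies to $B_1$.
\end{proof}

\subsection{The proof of Proposition \ref{exist}}

Take a sequence (\ref{E}) with class $\delta_{A,F,p}$. By Lemmas \ref{tf} and \ref{smith}, $\partial$ is diagonal in suitable bases of its source and target. Discard the summands with diagonal entry $1$, which does not change the class, and let $m_t$ be the number of entries equal to $\omega_t$. Then $\delta_{A,F,p}$ is the class of an exact sequence
\begin{equation}\label{diag}
0\longrightarrow U\xrightarrow{\ i\ }X\xrightarrow{\ \Theta\ }X\xrightarrow{\ q\ }V\longrightarrow0 .
\end{equation}

\medskip\noindent
(i) We read off $U\cong\ker\Theta\cong M$ and $V\cong\cok\Theta\cong M$. Permutation modules are self-dual, so also $A(F)_p\cong V^*\cong M$. Under such an isomorphism $x_a$ corresponds to an element of $A(F)_p^{H_a}=A(F^{H_a})_p$, which is congruent modulo $p$ to a point $P_a\in A(F^{H_a})$. The map $x_a\mapsto P_a$ is surjective by Nakayama's lemma, and hence bijective by comparing ranks. The points $P_a^t$ are found in the same way.

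\medskip\noindent
(ii) The dimensions $\dim U_\psi=|I_\psi|$ determine the $m_t$. So, for any choice of points, the sequences (\ref{syz}) and (\ref{diag}) have the same middle map $\Theta$.

Any two surjections from $X$ onto a $\Lambda$-module $W$ differ by an automorphism of $X$. Indeed, fix a minimal generating set $y_1,\dots,y_r$ of $W$. Lifts of the $y_i$ under either surjection are independent modulo $\frm$ and so extend to a basis of $X$. Subtracting combinations of these lifts from the other basis vectors gives a basis that maps to $(y_1,\dots,y_r,0,\dots,0)$.

Thus $q=\pi\alpha$ for an automorphism $\alpha$ of $X$. As $\ker q=\ker\pi=\Theta(X)$, both $\alpha\Theta$ and $\Theta$ map $X$ onto $\Theta(X)$, so $\alpha\Theta=\Theta\beta$ for a second automorphism $\beta$. Now $\beta i$ and $\iota$ are isomorphisms onto $\ker\Theta$, so $\beta i=\iota\Phi^{-1}$ for an isomorphism $\Phi\colon M\to U$. The pair $(\beta,\alpha)$ identifies (\ref{diag}) with
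\begin{equation}\label{EPhi}
E_\Phi\colon\quad0\longrightarrow U\xrightarrow{\ \iota\Phi^{-1}\ }X\xrightarrow{\ \Theta\ }X\xrightarrow{\ \pi\ }V\longrightarrow0,
\end{equation}
which is the push-out of (\ref{syz}) along $\Phi$. Hence $\Phi$ represents $\delta_{A,F,p}$.

It remains to normalise $\Phi$. By adding maps that factor through $\iota$, we may change each $\Phi_{ab}$ by any multiple of $T_b$. If $t(b)=n$, then $T_b=1$. If $t(b)<n=t(a)$, then $\omega_b\Phi_{ab}=0$ because $\Lambda P^t_a$ is free, so $\Phi_{ab}\in T_b\Lambda\subseteq\frm$. We may therefore replace the last $m_n$ rows and columns by those of the identity. Modulo $\frm$ the old matrix is invertible and block triangular, so the new matrix is invertible too. The new map is thus surjective, and hence bijective. \qed

\subsection{The proof of Theorem \ref{main}}\label{pfthm}

Since $\Phi$ is a bijective representative, the sequence $E_\Phi$ of (\ref{EPhi}) has class $\delta_{A,F,p}$. By Theorem \ref{bmw} it suffices to show, for each $\psi\in\widehat G$, that
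\begin{equation}\label{goal}
\psi(\Reg(E_\Phi))=\lambda_\psi(\calP,\calP^t)\,\varepsilon_\psi(\Phi)\,\delta_\psi .
\end{equation}

On $X_\psi$ the map $\Theta$ is diagonal, and its eigenvalue $\psi(\omega_a)$ vanishes exactly for $a\in I_\psi$. Its kernel $K$ and its image are therefore complementary, and in \S\ref{regdef} we may take each as the complement of the other. The determinant of $\Theta$ on its image is $\delta_\psi$. Hence $\psi(\Reg(E_\Phi))/\delta_\psi$ is the determinant of
\begin{equation}\label{chain}
K\xrightarrow{\ \iota^{-1}\ }M_\psi\xrightarrow{\ \Phi\ }U_\psi\xrightarrow{\ h\ }V_\psi\xrightarrow{\ (\pi|_K)^{-1}\ }K .
\end{equation}

The space $\Zp[G/H_a]_\psi$ is a line if $a\in I_\psi$ and is zero otherwise. So $K$, $M_\psi$, $U_\psi$ and $V_\psi$ have the bases $e_\psi w_a$, $e_\psi x_a$, $e_\psi P_a^t$ and $e_\psi P_a^*$, all indexed by $I_\psi$. Expanding a linear form in the dual basis gives
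\[
h(P_b^t)=\sum_{a\in I}\ \sum_{\tau\in G/H_a}\langle\tau P_a,P_b^t\rangle_F\ \tau P_a^*=\sum_{a\in I}|H_a|\,R_{ab}\,P_a^* .
\]
With $D:=\mathrm{diag}(|H_a|)_{a\in I_\psi}$, the four maps in (\ref{chain}) thus have the matrices
\[
D^{-1},\qquad\bigl(\psi(\Phi_{ab})\bigr)_{a,b\in I_\psi},\qquad D\cdot\bigl(\psi(R_{ab})\bigr)_{a,b\in I_\psi},\qquad 1 .
\]
The product of their determinants is $\varepsilon_\psi(\Phi)\lambda_\psi(\calP,\calP^t)$. This proves (\ref{goal}), and with it the theorem. \qed

\section{An example}\label{example}

Suppose that $[F:k]=p$, that $A(k)$ and $A(F)$ have the same rank $m$, and that the rationality part of the conjecture holds. Then $m_0=m$ and $m_1=0$, the diagonal form $\Theta$ is multiplication by $\sigma-1$, and $\Phi$ is given by a matrix in $\mathrm{GL}_m(\Zp)$. For $\psi\neq\mathbf 1$ the set $I_\psi$ is empty, and the right-hand side of (\ref{goal}) is $(\zeta-1)^m$ with $\zeta:=\psi(\sigma)$. For $\psi=\mathbf 1$ it is $\det(\langle P_a,P^t_b\rangle_k)\det\Phi$, where $\langle\ ,\ \rangle_k=p^{-1}\langle\ ,\ \rangle_F$.

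The ring $\Lambda$ consists of the pairs in $\Zp\times\Zp[\zeta]$ that agree modulo $\zeta-1$. So C$_p(A,\ZZ[G])$ says that both sides of the congruence
\[
\frac{\calL_\psi^*}{(\zeta-1)^m}\ \equiv\ \frac{\calL^*_{\mathbf 1}}{\det(\langle P_a,P^t_b\rangle_k)\,\det\Phi}\pmod{\zeta-1}
\]
are $p$-adic units and that the congruence holds. It has the shape predicted by Mazur and Tate; see \cite{BM3} for the description of $\Phi$ in terms of their pairing.

\end{document}
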